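# Thick Points of Planar Super-Brownian Motion Are Totally Disconnected

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider super-Brownian motion in the plane at a fixed time. We couple it with a Gaussian free field so that, at all points simultaneously, the square root of the local density follows the field for as long as the density exceeds its typical order. We deduce that every point has arbitrarily small neighbourhoods along whose boundaries discs of radius $r$ have mass $O(r^2\log(1/r))$. Hence the set of thick points is totally disconnected. So is the larger set of points of infinite upper density for the gauge $r^2\log(1/r)$, which carries the whole measure. Dawson's question of whether the closed support itself is totally disconnected remains open. Our main tool is a transport of the branching noise to a white noise.

## 1 Introduction

### 1.1 Model

For $u>0$ and $z\in\mathbb R^2$, let $p_u(z)=(2\pi u)^{-1}e^{-|z|^2/(2u)}$, and let $P_u$ denote convolution with $p_u$. We write $\langle f,\mu\rangle=\int f\,d\mu$ and $\|\mu\|=\langle 1,\mu\rangle$. The notation $a\lesssim b$ means that $a\le Cb$ for an absolute constant $C$.

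Let $X=\{X_t:t\ge0\}$ be a super-Brownian motion on $\mathbb R^2$ with branching mechanism $\psi(\lambda)=2\lambda^2$, started from a finite measure $\mu$. Thus, for bounded measurable $f\ge0$,
$$
\mathbb E_\mu\, e^{-\langle f,X_t\rangle}=e^{-\langle u_t,\mu\rangle},\qquad u_t+2\int_0^tP_{t-r}(u_r^2)\,dr=P_tf .
$$
Any other positive coefficient in $\psi$ is obtained by multiplying $X$ by a constant.

Two gauges describe the local mass of $X_t$. The support has exact Hausdorff function $r^2\log(1/r)\log\log\log(1/r)$, by Le Gall and Perkins [9]. Uniformly in $x$, one has $X_t(B(x,r))=O(r^2\log^2(1/r))$; see [11, Section III.3]. We put
$$
\theta_t(x):=\limsup_{r\downarrow0}\frac{X_t(B(x,r))}{r^2\log(1/r)},
$$
and we call $x$ a *thick point* of $X_t$ if
$$
\limsup_{r\downarrow0}\frac{X_t(B(x,r))}{r^2\log^2(1/r)}>0 .
$$
Thick points in dimensions $d\ge3$ were studied by Blath and Mörters [4]. Our aim is to decide whether the points of high density in the plane contain a nontrivial connected set.

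The connectivity of super-Brownian motion is an old subject. At a fixed time, the support contains intervals if $d=1$ (unless it is empty) and is totally disconnected if $d\ge4$; see [11, Sections III.4 and III.6]. Dawson asked more than thirty years ago what happens for $d=2,3$; see [12] for the history. Tribe [17] showed that for $d\ge3$ the component of $X_t$-almost every point is a singleton, but his argument does not reach $d=2$. Perkins and Sénizergues [12] obtained results in both directions for a related class of super-tree random measures. They conjecture that the planar support of super-Brownian motion is not totally disconnected. We know of no earlier disconnection result for planar super-Brownian motion.

Aru, Papon and Powell [3] proved that the thick points of the planar Gaussian free field are totally disconnected. Local times of symmetric Markov processes are linked to Gaussian fields by exact isomorphism theorems, such as [7], but we know of no such identity for $X_t$.

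Here we prove an approximate identity of this kind, and use it to show that the thick points of $X_t$ are totally disconnected. The conclusion extends from the gauge $r^2\log^2(1/r)$ down to $r^2\log(1/r)$. This settles the part of Dawson's question that concerns points of high density. It does not settle the question for the whole support.

The main step is to build a white noise from the branching noise by transporting $X_t$ to a smoothed copy of itself. The ingredients come from the following sources.

- Representations of martingale measures by white noise go back to El Karoui and Méléard [8].
- The transport is the flow of Dacorogna and Moser [5], and we estimate its cost as in [2, 13].
- Test functions of mean zero are controlled by an exponentially weighted time integral of the squared Ornstein–Uhlenbeck semigroup, as in the variance bounds for small branching rates in [14].
- The observation that the free field is never thick on its level lines comes from [3].

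### 1.2 The Gaussian free field and its level lines

Let $W$ be a white noise on $(-\infty,1)\times\mathbb R^2$. For $s\ge0$ and $x\in\mathbb R^2$, define
$$
h_s(x):=\int_0^{1-e^{-s}}\!\!\int p_{1-t}(z-x)\,W(dt,dz). \tag{1.1}
$$
We use a version which is jointly continuous and smooth in $x$. For each $x$, the process $s\mapsto h_s(x)$ is a Brownian motion with variance $s/(4\pi)$.

For $f\in C_c^\infty(\mathbb R^2)$ with $\int f=0$, define
$$
\mathfrak h(f):=\int_{-\infty}^1\int P_{1-t}f(z)\,W(dt,dz). \tag{1.2}
$$
This variable has variance $\int f\,(-\Delta)^{-1}f$. So $\mathfrak h$ is a whole-plane Gaussian free field modulo constants, and we fix a random distribution representing it.

Let $G_U$ be the Dirichlet Green function of $-\Delta$ in an open set $U$. Let $U$ be an open rectangle, and let $a,b$ be the midpoints of its short sides. We need two known facts.

**(G1)** (Markov property; see [10, Section 2.2].) On $U$ we have $\mathfrak h=\mathfrak h_U+\varphi_U$, where $\mathfrak h_U$ is a zero-boundary free field and $\varphi_U$ is a random harmonic function.

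**(G2)** (Level lines; [6, 16].) Let $\lambda_0=\sqrt{\pi/8}$, and let $g$ be the bounded harmonic function with values $\pm\lambda_0$ on the two arcs of $\partial U\setminus\{a,b\}$. Then $\mathfrak h_U$ can be coupled with an $\mathrm{SLE}_4$ curve $\gamma$ from $a$ to $b$ so that the following holds. Given $\gamma$, the field $\mathfrak h_U+g$ is a zero-boundary free field in $U\setminus\gamma$ plus the function equal to $\pm\lambda_0$ on the two sides of $\gamma$. Apart from its endpoints, $\gamma$ lies in $U$ [15].

In particular, for $f\in C_c^\infty(U)$, the conditional law of $\mathfrak h_U(f)$ given $\gamma$ is normal. Its mean is at most $2\lambda_0\|f\|_1$ in absolute value, and its variance is $\iint f(y)G_{U\setminus\gamma}(y,y')f(y')\,dy\,dy'$.

### 1.3 Main results for planar super-Brownian motion

#### 1.3.1 Coupling with the free field

Define the local density at $x$ on the spatial scale $e^{-s/2}$ by
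$$
M_s(x):=\langle p_\tau(\cdot-x),X_{1-\tau}\rangle,\qquad \tau=e^{-s}.
$$

**Theorem 1.1.** *There is an absolute constant $K$ with the following property. For every finite measure $\mu$, there is a white noise $W$ on an extension of the probability space such that, almost surely, for every $R>0$ and all sufficiently large $S$,*
$$
\Big|\big(\sqrt{M_s(x)}-\sqrt{M_r(x)}\big)-\big(h_s(x)-h_r(x)\big)\Big|\le K\sqrt S
$$
*whenever $|x|\le R$, $0\le r\le s\le S$ and $\min_{r\le v\le s}M_v(x)\ge KS$.*

**Remark 1.2.** Apply the theorem on the intervals $[2^{-k-1}s,2^{-k}s]$ and sum over $k$. This shows that almost surely, for every $x$ with $M_s(x)/s\to\infty$,
$$
\limsup_{s\to\infty}s^{-1/2}\big|\sqrt{M_s(x)}-h_s(x)\big|\le4K .
$$

#### 1.3.2 Disconnectedness

**Theorem 1.3.** *There is an absolute constant $C_*$ such that the following holds $\mathbb P_\mu$-almost surely, for every finite $\mu$ and every fixed $t>0$. Each point of $\mathbb R^2$ has open neighbourhoods $O$ of arbitrarily small diameter for which*
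$$
\limsup_{r\downarrow0}\ \sup_{x\in\partial O}\frac{X_t(B(x,r))}{r^2\log(1/r)}\le C_* .
$$

**Corollary 1.4.** *Fix $t>0$ and let $\Theta=\{x:\theta_t(x)>C_*\}$. Almost surely:*

*(i) $\Theta$ has a base of relatively open and closed sets. In particular, $\Theta$ and the set of thick points of $X_t$ are totally disconnected.*

*(ii) In every connected subset of $\mathbb R^2$ with more than one point, the points with $\theta_t\le C_*$ are dense.*

**Remark 1.5.** By [9] and the density theorem for Hausdorff measures, $X_t$ has positive upper density for the gauge $r^2\log(1/r)\log\log\log(1/r)$ at $X_t$-almost every point. Thus $\theta_t=\infty$ holds $X_t$-almost everywhere, and $\Theta$ carries all the mass of $X_t$.

**Remark 1.6.** The boundaries in Theorem 1.3 may meet the support. So the results are compatible with the conjecture of [12], but any continuum in the support must satisfy Corollary 1.4(ii).

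## 2 Preliminary

### 2.1 The process seen from a point

By [11, Section II.5], $X$ is weakly continuous, and there is a continuous orthogonal martingale measure $N$ with intensity $X_t(dy)\,dt$ such that, for $f\in C_b^{1,2}$,
$$
d\langle f_t,X_t\rangle=\langle\partial_tf_t+\tfrac12\Delta f_t,X_t\rangle\,dt+2\int f_t(y)\,N(dt,dy). \tag{2.1}
$$

For a continuous local martingale $Z$ with $Z_0=0$ and quadratic variation $[Z]$, and for $a,b,\lambda>0$, we use the standard inequalities
$$
\mathbb P\big(Z_s-\tfrac\lambda2[Z]_s\ge a\text{ for some }s\big)\le e^{-\lambda a}, \tag{2.2}
$$
$$
\mathbb P\big(Z_s\ge a\text{ and }[Z]_s\le b\text{ for some }s\big)\le e^{-a^2/(2b)}. \tag{2.3}
$$

From now on, the variables $s,\tau,t$ are related by $\tau=e^{-s}=1-t$. For $x\in\mathbb R^2$, define a finite measure $\rho_s=\rho_s^x$ by
$$
\langle g,\rho_s^x\rangle:=\tau^{-1}\int g\Big(\frac{y-x}{\sqrt\tau}\Big)X_t(dy).
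$$
Then $P_1\rho^x_s(z)=M_s(x+\sqrt\tau z)$. By (2.1), for every Schwartz function $g$,
$$
d\langle g,\rho_s\rangle=\langle Ag,\rho_s\rangle\,ds+2\int g(y)\,N^x(ds,dy),\qquad Ag:=\tfrac12\Delta g+\tfrac12\operatorname{div}(yg). \tag{2.4}
$$
Here $N^x$ is the rescaled martingale measure, which has intensity $\rho_s(dy)\,ds$. Since $Ap_1=0$,
$$
dM_s(x)=2\int p_1(y)\,N^x(ds,dy). \tag{2.5}
$$

The operator $A$ generates the forward Ornstein–Uhlenbeck semigroup
$$
Q_vg(y)=\int g(z)\,p_{1-e^{-v}}(y-e^{-v/2}z)\,dz .
$$
On Gaussian densities it acts by
$$
Q_v[p_u(\cdot-z)]=p_{1+(u-1)e^{-v}}(\cdot-e^{-v/2}z). \tag{2.6}
$$

### 2.2 Estimates on the semigroup $Q_v$

We will often use the elementary bounds
$$
p_u\le\frac wu\,p_w\quad(u\le w),\qquad |\nabla p_w|^2\lesssim w^{-2}p_w. \tag{2.7}
$$

The following functional measures how far a finite measure $\rho$ is from being flat near the origin:
$$
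D(\rho):=\int_0^1\!\sqrt u\int|\nabla P_u\rho(z)|^2p_2(z)\,dz\,du+\int\big(P_1\rho(z)-P_1\rho(0)\big)^2p_2(z)\,dz+\langle p_7-p_1,\rho\rangle^2 .
$$
We write it as $D(\rho)=\int\langle g_a,\rho\rangle^2\nu(da)$, where $g_a$ runs through three families:

1. $(\partial_ip_u)(\cdot-z)$ for $i=1,2$, with weight $\sqrt u\,p_2(z)\,du\,dz$ on $(0,1]\times\mathbb R^2$;
2. $p_1(\cdot-z)-p_1$, with weight $p_2(z)\,dz$;
3. the single function $p_7-p_1$, with weight $1$.

Let $\mathcal H=L^2(e^{v/2}dv\otimes\nu)$, where $v\ge0$, with norm $|\cdot|$ and inner product $(\cdot,\cdot)$. Put
$$
\mathbf e(y):=\big(Q_vg_a(y)\big)_{v,a},\qquad Y(\rho):=\int\mathbf e(y)\,\rho(dy).
$$

**Lemma 2.1.** *The map $\mathbf e:\mathbb R^2\to\mathcal H$ is continuous and $|\mathbf e(y)|^2\lesssim p_4(y)$. For every finite measure $\rho$,*
$$
\langle p_4,\rho\rangle\le2\langle p_1,\rho\rangle+3|Y(\rho)|. \tag{2.8}
$$

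**Proof.** For the first family, put $w=1+(u-1)e^{-v}$. Differentiating (2.6) in $z$ gives
$$
Q_vg_a=e^{-v/2}(\partial_ip_w)(\cdot-e^{-v/2}z).
$$
Since $1\le w+2e^{-v}\le3$, the bounds (2.7) give
$$
\int(Q_vg_a(y))^2p_2(z)\,dz\lesssim e^{-v}w^{-2}p_{w+2e^{-v}}(y)\lesssim e^{-v}w^{-2}p_4(y).
$$
As $w\ge\max(u,1-e^{-v})$, we have $\int_0^\infty e^{-v/2}w^{-2}dv\lesssim1/u$. This is integrable against $\sqrt u\,du$.

For the second family, (2.6) and (2.7) give
$$
(Q_vg_a(y))^2\lesssim e^{-v}|z|^2\int_0^1p_1(y-\eta e^{-v/2}z)\,d\eta .
$$
Since $|z|^2p_2(z)\lesssim p_3(z)$, the integral of the right side against $p_2(z)\,dz$ is $\lesssim e^{-v}p_4(y)$.

For the third family, $|p_{1+6e^{-v}}-p_1|\lesssim e^{-v}p_8$ and $p_8^2\lesssim p_4$.

Together these prove $|\mathbf e|^2\lesssim p_4$. The same bounds show that the parameters $(v,a)$ outside a large compact set contribute little to $|\mathbf e(y)|^2$, uniformly in $y$. Hence $\mathbf e$ is continuous.

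Finally, for $0\le v\le\log2$,
$$
p_4\le\tfrac74\,p_{1+6e^{-v}}=\tfrac74\big(p_1+Q_v(p_7-p_1)\big).
$$
Integrate against $\rho$, average over $v$ and apply the Cauchy–Schwarz inequality. This gives (2.8). $\Box$

The next lemma says that, on average over scales, the squared fluctuation $D(\rho_s)$ is at most of the order of the local density plus $S$.

**Lemma 2.2.** *There are an absolute constant $K_0\ge1$ and a number $S_0=S_0(\|\mu\|)$ with the following property. Let $x\in\mathbb R^2$, $S\ge S_0$ and $m=K_0S$. Then, with probability at least $1-e^{-5S}$,*
$$
\langle p_4,\rho_s\rangle\le5(M_s(x)+m)\ \text{ for all }s\le S,\qquad\int_0^S\frac{D(\rho_s)}{M_s(x)+m}\,ds\le m. \tag{2.9}
$$

**Proof.** Write $Y_s=Y(\rho_s)$ and $q_s=|Y_s|^2$. These processes are continuous by Lemma 2.1.

Apply Itô's formula to $\langle Q_vg_a,\rho_s\rangle^2$, using (2.4). The drift coming from $A$ is $\partial_v\langle Q_vg_a,\rho_s\rangle^2$. Since $\|Q_vg_a\|_\infty=O(e^{-v/2})$, integration by parts gives
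$$
\int_0^\infty e^{v/2}\,\partial_v\langle Q_vg_a,\rho_s\rangle^2dv=-\langle g_a,\rho_s\rangle^2-\frac12\int_0^\infty e^{v/2}\langle Q_vg_a,\rho_s\rangle^2dv .
$$
Integrating also over $a$, we obtain
$$
dq_s=\Big(-D(\rho_s)-\tfrac12q_s+4\langle|\mathbf e|^2,\rho_s\rangle\Big)ds+4\int(Y_s,\mathbf e(y))\,N^x(ds,dy). \tag{2.10}
$$
To justify this, first restrict $a$ to a compact set and use the stochastic Fubini theorem. Then let that set increase. Each term of finite variation converges monotonically. The stochastic integrands converge pointwise and are bounded by a constant times $\|\rho_s\|$, which is locally bounded in $s$.

Put $L_s=M_s(x)+m$ and $\Phi_s=q_s/L_s$. By (2.5), (2.10) and Itô's formula,
$$
d\Phi_s=\Big(-\frac{D(\rho_s)}{L_s}-\frac{\Phi_s}2+\frac4{L_s}\Big\langle\Big|\mathbf e-\frac{p_1Y_s}{L_s}\Big|^2,\rho_s\Big\rangle\Big)ds+dZ_s, \tag{2.11}
$$
where
$$
dZ_s=\int\Big(\frac{4(Y_s,\mathbf e(y))}{L_s}-\frac{2q_s\,p_1(y)}{L_s^2}\Big)N^x(ds,dy).
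$$

Let $\zeta=\inf\{s:\Phi_s\ge m\}$. For $s<\zeta$ we have $|Y_s|^2\le mL_s\le L_s^2$, so (2.8) gives $\langle p_4,\rho_s\rangle\le5L_s$. Also $|\mathbf e|^2+p_1^2\lesssim p_4$. Hence there are absolute constants $C_1,C_2$, not depending on $m$, such that for $s<\zeta$:

- the third drift term in (2.11) is at most $C_1$;
- $d[Z]_s\le C_2\Phi_s\,ds$.

It follows that, for $s\le\zeta$,
$$
\Phi_s+\int_0^s\frac{D(\rho_r)}{L_r}\,dr\le\Phi_0+C_1s+Z_s-\frac{[Z]_s}{2C_2}.
$$

Take $K_0=C_1+5C_2+2$. Since $q_0\lesssim\|\mu\|^2$, we have $\Phi_0\le S$ for $S\ge S_0(\|\mu\|)$. By (2.2) with $\lambda=1/C_2$, outside an event of probability $e^{-5S}$ the right side is at most $(K_0-1)S<m$ for all $s\le S$. In that case $\zeta>S$, and (2.9) follows. $\Box$

### 2.3 A transport kernel

**Lemma 2.3.** *To each nonzero finite measure $\rho$ and each $\delta\in(0,1]$ one can associate a kernel $k=k_{\rho,\delta}\ge0$ such that*
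$$
\int k(y,z)\,dz=1\ \text{ for all }y,\qquad\int k(y,z)\,\rho(dy)=P_1\rho(z)\ \text{ for a.e. }z. \tag{2.12}
$$
*The kernel is jointly measurable in $(\rho,\delta,y,z)$, and its construction commutes with translations. If $M:=\langle p_1,\rho\rangle$ satisfies $\langle p_4,\rho\rangle\le10M$, then*
$$
\Xi(\rho,\delta):=\iint\Big(\frac{p_1(y)}{\sqrt M}-\frac{p_1(z)}{\sqrt{P_1\rho(z)}}\Big)^2k(y,z)\,dz\,\rho(dy)\lesssim\delta+\frac{D(\rho)}{M^2}. \tag{2.13}
$$

**Proof.** For $0\le\eta\le1$, put
$$
r_\eta=(1-\eta)P_1\rho+\eta P_\delta\rho,\qquad j=\frac12\int_\delta^1\nabla P_u\rho\,du .
$$
Then $r_\eta$ is smooth and positive, $j$ is smooth and integrable, and $\partial_\eta r_\eta+\operatorname{div}j=0$.

We use the following form of the method of characteristics [1, Proposition 8.1.8]. Suppose a weakly continuous solution of the continuity equation has a velocity that is locally Lipschitz in space, uniformly in time, and integrable against the solution. Then almost every trajectory exists on the whole time interval, and the flow transports the solution.

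So the flow $T_\eta$ of the vector field $j/r_\eta$ is defined on $[0,1]$ for almost every starting point, and it maps $r_0\,dz$ to $r_\eta\,dz$. Put $T=T_1$ and
$$
k(y,z):=p_\delta(T(z)-y)\,\frac{P_1\rho(z)}{P_\delta\rho(T(z))},
$$
with $k=0$ where $T$ is undefined. Then (2.12) holds. Under the measure $k(y,z)\,dz\,\rho(dy)$, the pair $(y,T(z))$ is distributed according to $\rho(dy)\,p_\delta(z'-y)\,dz'$. Measurability follows from the continuous dependence of the flow on its parameters, and the statement about translations is clear.

We have $\Xi\le3(I_1+I_2+I_3)$, where
$$
\begin{aligned}
I_1&=\frac1M\iint\big(p_1(y)-p_1(y+\sqrt\delta\,z)\big)^2p_1(z)\,dz\,\rho(dy),\\
I_2&=\frac1M\int\big(p_1(T(z))-p_1(z)\big)^2P_1\rho(z)\,dz,\\
I_3&=\int p_1(z)^2\Big(\sqrt{P_1\rho(z)/M}-1\Big)^2dz .
\end{aligned}
$$

Arguing as for the second family in Lemma 2.1, the inner integral in $I_1$ is $\lesssim\delta p_4(y)$. Hence $I_1\lesssim\delta$. Since $|\sqrt c-1|\le|c-1|$ for $c\ge0$, and $p_1^2\lesssim p_2$, we have $I_3\lesssim D(\rho)/M^2$.

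For $I_2$, write $p_1(T(z))-p_1(z)$ as an integral along the flow and apply the Cauchy–Schwarz inequality with weight $(1-\eta)^{1/2}$. Since $r_\eta\ge(1-\eta)P_1\rho$,
$$
MI_2\le2\int_0^1(1-\eta)^{1/2}\int\frac{|\nabla p_1|^2|j|^2}{r_\eta}\,dz\,d\eta\le4\int\frac{|\nabla p_1|^2|j|^2}{P_1\rho}\,dz .
$$
Let $\beta=M^{-1}\int y\,p_1(y)\rho(dy)$. Then $|\beta|\lesssim\langle p_4,\rho\rangle/M\le10$. By Jensen's inequality,
$$
P_1\rho(z)=e^{-|z|^2/2}\int e^{y\cdot z}p_1(y)\,\rho(dy)\ge Me^{-|z|^2/2+\beta\cdot z}.
$$
Therefore $|\nabla p_1|^2/P_1\rho\lesssim p_2/M$. By the Cauchy–Schwarz inequality again, $|j|^2\le\frac12\int_0^1\sqrt u\,|\nabla P_u\rho|^2du$. Hence $I_2\lesssim D(\rho)/M^2$. $\Box$

## 3 Proofs of the main theorems

### 3.1 The coupling

We first construct the white noise. For $0\le t<1$ with $X_t\ne0$, set
$$
k_t(y,z):=\tau^{-1}k_{\rho_s^0,\,\tau}\big(y/\sqrt\tau,\,z/\sqrt\tau\big).
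$$
By (2.12), $\int k_t(y,z)\,dz=1$ and $\int k_t(y,z)X_t(dy)=M_s(z)$. For $f\in L^2(\mathbb R^2)$, define
$$
V_tf(y):=\int k_t(y,z)\,\frac{f(z)}{\sqrt{M_s(z)}}\,dz .
$$
By Jensen's inequality, $V_t$ is a contraction from $L^2(\mathbb R^2)$ to $L^2(X_t)$. Put $V_t=0$ if $X_t=0$ or $t<0$.

Let $W'$ be a white noise on $(-\infty,1)\times\mathbb R^2$ independent of $X$, and add it to the filtration. For deterministic $F\in L^2((-\infty,1)\times\mathbb R^2)$, define
$$
W(F):=\int_0^1\!\!\int V_tF_t(y)\,N(dt,dy)+\int_{-\infty}^1\int(I-V_t^*V_t)^{1/2}F_t(z)\,W'(dt,dz). \tag{3.1}
$$
The integrands are predictable, being measurable functions of $(t,X_t)$. If the integrals are stopped at time $t$, the right side is a continuous martingale with deterministic quadratic variation $\int_{-\infty}^t\|F_r\|_2^2\,dr$. So $W(F)$ is centered normal with variance $\|F\|_2^2$. Since $W$ is linear in $F$, it is a white noise.

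Define $h$ and $\mathfrak h$ from $W$ by (1.1) and (1.2). The same $W$ serves for every point $x$.

**Proposition 3.1.** *Let $x\in\mathbb R^2$, $S\ge S_0$ and $m=K_0S$. With probability at least $1-3e^{-5S}$, the bounds (2.9) hold and*
$$
\Big|\big(\sqrt{M_s(x)}-\sqrt{M_r(x)}\big)-\big(h_s(x)-h_r(x)\big)\Big|\lesssim\sqrt S \tag{3.2}
$$
*for all $0\le r\le s\le S$ such that $M_v(x)\ge m$ on $[r,s]$.*

**Proof.** Write $M_s=M_s(x)$ and $h_s=h_s(x)$. Consider the continuous local martingale
$$
E_s:=\int_0^s\mathbf 1_{\{M_v\ge m\}}\Big(\frac{dM_v}{2\sqrt{M_v}}-dh_v\Big).
$$
Let $f=p_\tau(\cdot-x)$. By (2.1) and (3.1), on $\{M_s\ge m\}$ the quadratic variation of $E$ per unit of $t$ is
$$
\Big\|\frac f{\sqrt{M_s}}-V_tf\Big\|^2_{L^2(X_t)}+\|f\|_2^2-\|V_tf\|^2_{L^2(X_t)}
=\iint\Big(\frac{f(y)}{\sqrt{M_s(x)}}-\frac{f(z)}{\sqrt{M_s(z)}}\Big)^2k_t(y,z)\,dz\,X_t(dy).
$$
The equality follows by expanding both sides.

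The measure $\rho_s^x$ is a translate of $\rho_s^0$, and the kernel commutes with translations. After rescaling, we therefore get
$$
d[E]_s=\mathbf 1_{\{M_s\ge m\}}\,\Xi(\rho_s^x,e^{-s})\,ds .
$$

Suppose that (2.9) holds. If $s\le S$ and $M_s\ge m$, then $\langle p_4,\rho_s^x\rangle\le10M_s$ and $M_s^2\ge m(M_s+m)/2$. So Lemma 2.3 gives
$$
[E]_S\lesssim\int_0^Se^{-s}ds+\frac1m\int_0^S\frac{D(\rho_s^x)}{M_s+m}\,ds\le2 .
$$
Thus $[E]_S\le C_3$ on the event (2.9), for an absolute constant $C_3$. By Lemma 2.2 and (2.3), with probability at least $1-3e^{-5S}$ we have both (2.9) and
$$
\max_{s\le S}|E_s|\le\sqrt{10C_3S}.
$$

If $M_v\ge m$ on $[r,s]$, then (2.5) and Itô's formula give
$$
\big(\sqrt{M_s}-\sqrt{M_r}\big)-(h_s-h_r)=E_s-E_r-\int_r^s\frac{\langle p_1^2,\rho_v^x\rangle}{2M_v^{3/2}}\,dv .
$$
Since $p_1\le1/(2\pi)$, the last integral is at most $S/(4\pi\sqrt m)\le\sqrt S$. This proves (3.2). $\Box$

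**Proof of Theorem 1.1.** It suffices to treat a fixed integer $R$. After increasing $K$, it also suffices to treat integer values $S=n$.

The set $e^{-2n}\mathbb Z^2\cap B(0,R+1)$ has $O(e^{4n})$ points. By the Borel–Cantelli lemma, almost surely the conclusion of Proposition 3.1 holds at all of them for all large $n$.

It remains to pass from lattice points to arbitrary points. For $s\le n$, we have $\|\nabla M_s\|_\infty\lesssim e^{3n/2}\sup_{t\le1}\|X_t\|$. The spatial derivatives of $h_s$ of order at most three are martingales in $s$, with variance $\lesssim e^{3s}$. So Doob's inequality and the Sobolev embedding $H^3\subset C^1$ give
$$
\mathbb E\sup_{s\le n,\ |x|\le R+1}|\nabla h_s(x)|^2=O(e^{3n}).
$$

Hence, almost surely for large $n$, both gradients are at most $e^{2n}$ on $[0,n]\times B(0,R+1)$. Replacing $x$ by a nearest lattice point then changes each of $M_s$, $\sqrt{M_s}$ and $h_s$ by at most $1$. The theorem follows. $\Box$

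### 3.2 Masses of small discs

Put $\varepsilon_n=e^{-n/2}$ and $\Lambda_n=\varepsilon_n\mathbb Z^2$.

**Lemma 3.2.** *Almost surely, for every $R$, all large $n$ and all $x\in\Lambda_n\cap B(0,R)$,*
$$
X_1(B(x,2\varepsilon_n))\lesssim\varepsilon_n^2\Big(n+\max_{s\le n}h_s(x)^2\Big).
$$

**Proof.** Fix $x$ and work on the event of Proposition 3.1 with $S=n$. For large $n$ we have $M_0(x)\le\|\mu\|\le m$. If $M_n(x)>m$, apply (3.2) with $s=n$ and with $r$ the last time before $n$ at which $M_r(x)=m$. In either case, (2.9) then gives
$$
\langle p_2,\rho_n^x\rangle\le10(M_n(x)+m)\lesssim n+\max_{s\le n}h_s(x)^2. \tag{3.3}
$$

For $1-\varepsilon_n^2\le t\le1$, let $H_t=\langle p_{\varepsilon_n^2+1-t}(\cdot-x),X_t\rangle$. By (2.1), $H$ is a martingale starting from $\langle p_2,\rho^x_n\rangle$, and
$$
d[H]_t\le\frac{2H_t}{\pi\varepsilon_n^2}\,dt .
$$
So $\sqrt{1+H_t}$ has nonpositive drift, and its martingale part has total quadratic variation at most $1/(2\pi)$. By (2.3), outside an event of probability $e^{-\pi n}$,
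$$
\sqrt{1+H_1}\le\sqrt{1+\langle p_2,\rho_n^x\rangle}+\sqrt n. \tag{3.4}
$$

Also $X_1(B(x,2\varepsilon_n))\lesssim\varepsilon_n^2H_1$. There are $O(e^n)$ choices of $x$, so (3.3), (3.4) and the Borel–Cantelli lemma finish the proof. $\Box$

### 3.3 The field along a level line

**Lemma 3.3.** *Let $U$ and $\gamma$ be as in (G2). Almost surely, for every compact $\gamma'\subset\gamma\cap U$ and all large $n$,*
$$
\max_{s\le n}|h_s(x)|\lesssim\sqrt n\qquad\text{for all }x\in\Lambda_n\text{ with }\operatorname{dist}(x,\gamma')\le\varepsilon_n .
$$
*The implied constant does not depend on $U$ or $\gamma'$.*

**Proof.** Fix a smooth probability density $f$ supported in the unit disc, and let $f_{x,i}=\varepsilon_i^{-2}f((\cdot-x)/\varepsilon_i)$. For $x\in\Lambda_n\cap U$ and integers $0\le i\le n$, consider
$$
\begin{aligned}
\xi^{(1)}_{x,i}&=\max_{i\le s\le i+1}|h_s(x)-h_i(x)|,\\
\xi^{(2)}_{x,i}&=h_i(x)-\mathfrak h(f_{x,i})+\mathfrak h(f_{x,0}),\\
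\xi^{(3)}_{x,i}&=\mathfrak h_U(f_{x,i})\,\mathbf 1_{\{\operatorname{dist}(x,\gamma)\le\varepsilon_i\}} .
\end{aligned}
$$
The third variable is considered only when $\overline{B(x,\varepsilon_i)}\subset U$. We claim that all three have Gaussian tail bounds with absolute constants.

For $\xi^{(1)}$ this follows from (2.3).

For $\xi^{(2)}$, put $u=1-t$. By (1.1) and (1.2), $\xi^{(2)}$ is a Wiener integral. Up to a phase, the spatial Fourier transform of its kernel is
$$
e^{-u|\omega|^2/2}\big(\mathbf 1_{\{u>\varepsilon_i^2\}}-\hat f(\varepsilon_i\omega)\big)-e^{-u|\omega|^2/2}\big(\mathbf 1_{\{u>1\}}-\hat f(\omega)\big).
$$
By scaling, both terms have the same squared norm in $L^2(du\,d\omega)$, namely
$$
\int\Big(e^{-|\omega|^2}|1-\hat f(\omega)|^2+(1-e^{-|\omega|^2})|\hat f(\omega)|^2\Big)\frac{d\omega}{|\omega|^2}<\infty .
$$
So the variance of $\xi^{(2)}$ is bounded by an absolute constant.

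For $\xi^{(3)}$, condition on $\gamma$ and assume $\operatorname{dist}(x,\gamma)\le\varepsilon_i$. Let $y,y'\in B(x,\varepsilon_i)$ lie in the same component of $U\setminus\gamma$. This component is simply connected. Let $F$ map the unit disc conformally onto it, with $F(0)=y$ and $F(w)=y'$. Koebe's theorems give
$$
|F'(0)|\le8\varepsilon_i,\qquad |y-y'|\le\frac{|F'(0)|\,|w|}{(1-|w|)^2}.
$$
Considering the cases $|w|\le1/2$ and $|w|>1/2$ separately, we get $|w|\ge|y-y'|/(32\varepsilon_i)$. Therefore
$$
G_{U\setminus\gamma}(y,y')=\frac1{2\pi}\log\frac1{|w|}\le\frac1{2\pi}\log\frac{32\varepsilon_i}{|y-y'|}.
$$
By (G2), the conditional mean and variance of $\mathfrak h_U(f_{x,i})$ are bounded by absolute constants. This proves the claim.

There are $O(ne^n)$ variables at stage $n$. So there is an absolute constant $C$ such that, almost surely for large $n$, all of them are at most $C\sqrt n$ in absolute value.

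Now fix $\gamma'$, and choose $i_0$ with $2\varepsilon_{i_0}<\operatorname{dist}(\gamma',\partial U)$. Let $n\ge i_0$ be large and let $x$ be as in the statement.

- For $i_0\le i\le n$, the function $f_{x,i}$ is supported in a fixed compact subset of $U$, on which $\varphi_U$ is bounded. So $|\mathfrak h(f_{x,i})|\le C\sqrt n+O(1)$ by (G1).
- For $i<i_0$ and for $i=0$, the map $x\mapsto\mathfrak h(f_{x,i})$ is continuous, hence bounded on $\overline U$.

Combining these with the bounds on $\xi^{(1)}$ and $\xi^{(2)}$ gives
$$
\max_{s\le n}|h_s(x)|\le3C\sqrt n+O(1).
$$
The random term $O(1)$ does not depend on $n$ or $x$, so the right side is at most $4C\sqrt n$ for large $n$. $\Box$

### 3.4 Proof of Theorem 1.3

For fixed $t>0$, the measures $E\mapsto t^{-1}X_{tu}(\sqrt t\,E)$, $u\ge0$, again form a super-Brownian motion with mechanism $\psi$. This scaling does not change the upper limit in the theorem, so we may take $t=1$.

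Let $\mathcal U$ be the countable family of rectangles with rational vertices and sides parallel to the axes. Extend the probability space so that it carries a level line $\gamma_U$ for each $U\in\mathcal U$.

Let $\gamma'\subset\gamma_U\cap U$ be compact, let $y\in\gamma'$, and let $\varepsilon_{n+1}<r\le\varepsilon_n$. A point $x\in\Lambda_n$ nearest to $y$ satisfies $|x-y|\le\varepsilon_n$, so $B(y,r)\subset B(x,2\varepsilon_n)$. By Lemmas 3.2 and 3.3, for large $n$ and uniformly in $y$,
$$
X_1(B(y,r))\lesssim n\varepsilon_n^2\lesssim r^2\log(1/r).
$$
So there is an absolute constant $C_*$ such that, almost surely, for all such $U$ and $\gamma'$,
$$
\limsup_{r\downarrow0}\ \sup_{y\in\gamma'}\frac{X_1(B(y,r))}{r^2\log(1/r)}\le C_* . \tag{3.5}
$$

Let $y_0\in\mathbb R^2$ and let $\ell>0$ be rational. Choose a rational point $c$ with $y_0\in c+(-\ell,\ell)^2$. Consider the rectangle $c+(-3\ell,3\ell)\times(\ell,2\ell)$. Its level line contains a compact arc that crosses $c+[-2\ell,2\ell]\times[\ell,2\ell]$ from left to right. Choose such an arc also for the three rotations of this rectangle by right angles about $c$. Let $\Gamma$ be the union of the four arcs.

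Every path from $y_0$ to the boundary of $c+[-2\ell,2\ell]^2$ crosses one of the four closed rectangles in the short direction, and hence meets $\Gamma$. So the component $O$ of $\mathbb R^2\setminus\Gamma$ containing $y_0$ lies in $c+(-2\ell,2\ell)^2$, and $\partial O\subset\Gamma$. By (3.5), $O$ has the required property, and $\ell$ is arbitrarily small.

The conclusion concerns $X_1$ alone. By Fubini's theorem it therefore holds almost surely on the original probability space. $\Box$

**Proof of Corollary 1.4.** For each neighbourhood $O$ given by Theorem 1.3, we have $\partial O\cap\Theta=\emptyset$. So $O\cap\Theta$ is open and closed in $\Theta$, and these sets form a base. Every thick point has $\theta_t=\infty$ and so belongs to $\Theta$. This proves (i).

If a connected set with more than one point contains $y_0$, then it meets the boundary of every sufficiently small neighbourhood of $y_0$. This proves (ii). $\Box$
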